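\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\AJ}{\operatorname{AJ}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[When is $C$ equivalent to $C^-$?]{When is $C$ equivalent to $C^-$ in its tropical Jacobian?}
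\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact order of $W_k-W_k^-$ modulo algebraic equivalence for every tropical curve of genus $g\ge3$ and every $1\le k\le g-2$. The order is infinite if the graph has a $K_4$ minor and the edge lengths satisfy at most one rational linear relation. Yet on every graph it equals $1$ for a dense set of edge lengths.
\end{abstract}
\maketitle

\section{Introduction}

Ceresa \cite{Cer} proved that the cycle $W_k$ in the Jacobian of a very general complex curve of genus $g\ge 3$ is not algebraically equivalent to its reflection $W_k^-$ when $1\le k\le g-2$. Zharkov \cite{Zha} gave the tropical version for curves which contain $K_4$, with generic edge lengths. In this article we remove the assumptions on the graph and on the lengths, and determine exactly which multiples of $W_k-W_k^-$ are algebraically trivial.

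Zharkov's obstruction is the integral of a determinantal form. Ritter \cite{Rit} extended it to the Ceresa period of an arbitrary graph, and deduced that $W_1$ and $W_1^-$ are inequivalent for very general lengths on every graph which is not of hyperelliptic type. Related classes were studied in \cite{CEL,CL}, and obstructions for cycles of any dimension in \cite{Cor,ACM}. In particular Amini, Corey and Monin \cite{ACM} constructed an Abel--Jacobi map and computed it on $W_1-W_1^-$. These results give necessary conditions for equivalence. Ritter asks whether $W_1$ and $W_1^-$ are inequivalent for \emph{every} curve which is not of hyperelliptic type.

Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition with integer coefficients. It says that the order of $W_k-W_k^-$ equals the order of an explicit point in a quotient of the intermediate Jacobian. For integer lengths this order does not depend on $k$, and the Ceresa period computes it (Theorem \ref{thm:integer}). The answer to Ritter's question is then negative on every graph in question. For example, $W_1$ is equivalent to $W_1^-$ for $K_4$ with suitably placed lengths $1,\dots,6$. So some genericity is needed in Zharkov's theorem. However, one linear relation among the lengths can always be allowed (Theorem \ref{thm:few}).

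The main task is to construct equivalences. For this we frame a cell by the wedge of its affine equations. The resulting homology computes cycles modulo a relation finer than algebraic equivalence, in analogy with Bloch's formula for Chow groups. Eigenvalue arguments in the style of Beauville \cite{Bea} then control the torsion.

\section{Tropical curves, tori and intermediate Jacobians}

\subsection{Curves, tori and cycles}
A \emph{tropical curve} is a compact connected metric graph without 1-valent vertices. An \emph{open curve} is a connected finite metric graph with its 1-valent vertices, if any, deleted. Its leaves may have finite or infinite length.

A \emph{tropical torus} is a quotient $X=V/\Gamma_1$ of a real vector space by a lattice, together with a second lattice $\Gamma_2\subset V$ of integral vectors. A \emph{polarization} is a scalar product $Q$ on $V$ with $Q(\Gamma_1,\Gamma_2)\subset\Z$. It is \emph{principal} if the two lattices are dual.

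A polyhedron is \emph{rational} if its slopes are. \emph{PL functions} are continuous and piecewise affine with integral slopes. \emph{Algebraic cycles} are locally finite balanced rational polyhedral complexes with integer weights. We use the product $\dv f\cdot W$ of \cite{AR}, normalized by $\dv\max(0,x)=[0]$. It is local, commutative in the functions, and satisfies the projection formula. A polarization defines the function
$$\vartheta(x)=\max_{\gamma\in\Gamma_1}\bigl(Q(\gamma,x)-\tfrac12Q(\gamma,\gamma)\bigr).$$
The difference $\vartheta(x)-\frac12Q(x,x)$ is periodic, and $\Theta=\dv\vartheta$ is a divisor on $X$ (cf. \cite{MZ1}).

\begin{definition}
Let $S$ be an open curve, $s_1,s_2\in S$, and $W$ an algebraic cycle in $X\times S$. Let $\pi$ be the projection to $X$. We write $Z\approx0$ if $Z$ is a sum of cycles of the form
$$\pi_*\bigl((X\times s_1)\cdot W-(X\times s_2)\cdot W\bigr).$$
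We write $Z\sim0$ if all the curves $S$ can be taken compact.
\end{definition}

The relation $\sim$ is \emph{algebraic equivalence} \cite{Zha,GS}. Compactified infinite leaves would add nothing to it: a finite complex is constant far out on a leaf, so one can cut the leaves there and double the curve. The coarser relation $\approx$ also admits deformations over an interval, such as those used in \cite{Zha} for curves of hyperelliptic type. We treat both. Both are preserved by push-forward, by products with a cycle and by intersection with $\Theta$.

\begin{lemma}\label{lem:basic}
(a) Let $f$ be a PL function on a compact cycle $T$ and $\pi:T\to X$ a morphism. Then $\pi_*(\dv f\cdot T)\sim0$.

(b) On a polarized torus every cycle is algebraically equivalent to its translates (cf. \cite{GS}).
\end{lemma}
\begin{proof}
(a) Take a PL function $h$ on a circle $S$ with $\min h<\min f$ and $\max h>\max f$. The cycle $\dv\max(f,h)\cdot(T\times S)$ has both $\dv f\cdot T$ and $0$ among its fibers. Push it forward to $X\times S$.

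(b) The 1-cycle $\Theta^{\dim X-1}$ is the 1-skeleton of the Voronoi decomposition with positive weights. Replacing each edge of weight $w$ by $w$ parallel edges gives a tropical curve $S$ with a morphism $\phi:S\to X$. The image of $Z\times S$ under $(x,s)\mapsto(x+\phi(s),s)$ shows that translation by $\phi(s_1)-\phi(s_2)$ acts trivially modulo $\sim$. These differences generate $X$, since the edge directions span $V$.
\end{proof}

\subsection{Framed chains}
Let $V',V''$ be two copies of $V$. We write $\alpha\otimes\beta$ as $\alpha'\beta''$ in the exterior algebra
$$\Lambda(V'\oplus V'')=\bigoplus U^{i,j},\qquad U^{i,j}=\Lambda^iV\otimes\Lambda^jV.$$
Define even derivations by $Ev''=v'$, $Ev'=0$ and $Fv'=v''$, $Fv''=0$. They generate an action of $\mathfrak{sl}_2$ in which $U^{i,j}$ has weight $i-j$. On a highest vector of weight $1$ the Weyl element $v'\mapsto v''$, $v''\mapsto-v'$ agrees with $F$. So, if $a\mapsto a^\top$ exchanges the tensor factors,
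\begin{equation}\label{eq:flip}
Fa=(-1)^ka^\top\qquad\text{for }a\in U^{k+1,k}\text{ with }Ea=0.
\end{equation}

We take polyhedral chains modulo subdivision and degenerate cells. An oriented $i$-cell $\sigma$ has a volume $\vol\sigma\in\Lambda^iV$. The \emph{volume} of a chain $\sum\sigma\otimes\beta_\sigma$ with framings $\beta_\sigma\in\Lambda^jV$ is $\sum\vol\sigma\otimes\beta_\sigma\in U^{i,j}$. It vanishes on boundaries and identifies $H_i(X,\Lambda^j\Gamma_2)$ with $\Lambda^i\Gamma_1\otimes\Lambda^j\Gamma_2$.

An algebraic $k$-cycle $Z$ gives a closed chain $[Z]=\sum\sigma\otimes\beta_\sigma$. Here $\beta_\sigma\in\Lambda^k\Gamma_2$ is the positive generator of the top exterior power of the tangent lattice of $\sigma$, multiplied by the weight of $\sigma$.

\subsection{Intermediate Jacobians}
Let $X$ be principally polarized. The Euclidean space $U_k=U^{k+1,k}$ contains the dual lattices
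$$L_k=\Lambda^{k+1}\Gamma_1\otimes\Lambda^k\Gamma_2,\qquad L_k^*=\Lambda^{k+1}\Gamma_2\otimes\Lambda^k\Gamma_1.$$
If $[Z]$ bounds a chain with framings in $\Lambda^k\Gamma_2$, the volume of that chain gives a well-defined point $\AJ(Z)\in U_k/L_k$. Up to the isomorphism $F$ these are the intermediate Jacobian and the Abel--Jacobi map of \cite{MZ2,ACM}. For $k=1$, applying $E$ to the volume amounts to integrating the determinantal form of \cite{Zha}.

\begin{definition}
Let $D_k$ be the largest subspace of $U_k\cap\ker E$ which is spanned by vectors of $L_k^*$. Let $A_k\subset D_k$ be the largest subspace of $U_k\cap\ker E$ which is spanned by vectors of $L_k^*$ and is also spanned by vectors of $L_k$.
\end{definition}

Both exist because the conditions are preserved by sums. The image of $A_k$ in $U_k/L_k$ is the analog of the largest abelian subvariety of level one in Griffiths' intermediate Jacobian.

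\subsection{The Jacobian of a curve}
Let $C$ be a tropical curve of genus $g$ with oriented edges $e$ of lengths $\ell_e$. Its Jacobian $J$ has $\Gamma_2=H^1(C,\Z)$ and $V=\Gamma_2\otimes\R$. Let $\beta_e\in\Gamma_2$ send a cycle $\gamma$ to its coefficient $\gamma(e)$. The lattice $\Gamma_1=H_1(C,\Z)$ is embedded in $V$ by $\gamma\mapsto\sum\gamma(e)\ell_e\beta_e$, and the duality of the two lattices is a principal polarization. The Abel--Jacobi map $\mu:C\to J$ sends a chosen base vertex to $0$ and has slope $\beta_e$ along $e$ \cite{MZ1}.

We put $W_1=\mu_*C$ and $W_k=W_1^{*k}/k!$, where $*$ is the Pontryagin product. This is the image of $C^k$ with weight one \cite{GS}. Let $[m]$ denote push-forward under multiplication by $m$, and put $W_k^-=[-1]W_k$.

Fix a spanning tree and lift its image to $V$, starting at $0$. Let $x_e$ and $y_e$ be the resulting positions of the tail and the head of $e$, and put
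$$\gamma_e=x_e+\ell_e\beta_e-y_e.$$
This vector is zero on the tree. For the other edges the $\gamma_e$ and the $\beta_e$ are dual bases of $\Gamma_1$ and $\Gamma_2$. Hence $\theta=\sum\gamma_e'\beta_e''$ is the symmetric tensor inverse to $Q$, and $E\theta=F\theta=0$. Writing $\theta^{[r]}=\theta^r/r!$, we define
\begin{equation}\label{eq:nu}
\nu=\sum_e\bigl(x_e\wedge y_e+(x_e+y_e)\wedge\gamma_e\bigr)\otimes\beta_e,\qquad
\nu_k=\theta^{[k-1]}\nu\in U_k.
\end{equation}

\section{The order of $W_k-W_k^-$ in $J(C)$}

\begin{theorem}\label{thm:main}
Let $C$ be any tropical curve of genus $g\ge3$, and let $1\le k\le g-2$. For every integer $m\ge1$,
\begin{align*}
m(W_k-W_k^-)\sim0&\iff m\nu_k\in L_k+A_k,\\
m(W_k-W_k^-)\approx0&\iff m\nu_k\in L_k+D_k.
\end{align*}
For either relation the orders of the cycles $W_k-W_k^-$ are all infinite or all finite. In the second case they divide the order of $W_1-W_1^-$.
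\end{theorem}

The implications from left to right follow from Lemmas \ref{lem:family} and \ref{lem:nu}. The rest of the section proves the converse.

\subsection{Abel--Jacobi invariants}
Let $X$ be principally polarized, let $B$ be an open curve or a tropical torus, and let $W$ be an algebraic $(k+1)$-cycle in $X\times B$. Projecting the framings of $[W]$ to $\Lambda^{k+1}\Gamma_2$ gives a Borel--Moore homology class. Take its K\"unneth component in $H_k(X,\Lambda^{k+1}\Gamma_2)\otimes H_1^{BM}(B,\Z)$. After applying $\top$ this is a linear map
$$\varphi_W:H^1_c(B,\R)\to U_k$$
which sends integral classes to $L_k^*$.

\begin{lemma}\label{lem:family}
(a) Let $\omega$ be a compactly supported 1-form on $B$ which is locally the differential of a PL function. Put $Z=\pi_*(\dv\omega\cdot W)$, the divisor being that of the local primitives. Then $[Z]$ bounds a chain of volume $\pm\varphi_W(\omega)$, and $E\varphi_W(\omega)=0$.

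(b) If $Z\approx0$ then $\AJ(Z)\in L_k+D_k$. If $Z\sim0$ then $\AJ(Z)\in L_k+A_k$.
\end{lemma}
\begin{proof}
(a) Write $[W]=\sum\tau\otimes\beta_\tau$ with $\omega$ constant on each cell. Let $\sigma$ be a $k$-cell with primitive framing $\beta$. Its adjacent cells have framings $w_i\,n_i\wedge\beta$, where $n_i$ points inwards, and $n=\sum w_in_i$ is tangent to $\sigma$. Contraction with $\omega$ gives
$$\sum w_i\,\iota_\omega(n_i\wedge\beta)=\Bigl(\sum w_i\,\omega(n_i)-\omega(n)\Bigr)\beta .$$
The number in brackets is the weight of $\sigma$ in $\dv\omega\cdot W$. So $\sum\pi(\tau)\otimes\pi(\iota_\omega\beta_\tau)$ has boundary $-[Z]$. This is the connecting chain of \cite{Zha}. Its framings are tangent to its cells, so $E$ kills its volume. Since $\vol\tau$ and $\beta_\tau$ are proportional, the volume equals
$$\sum\pi(\beta_\tau)\otimes\pi(\iota_\omega\vol\tau).$$
Pairing the second factor with a constant $k$-form $\psi$ gives $\sum\pi(\beta_\tau)\int_\tau\omega\wedge\pi^*\psi$. Thus the volume is $\pm\varphi_W(\omega)$.

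(b) Let $B=S$ be a curve. The length element of a path from $s_1$ to $s_2$ is a form $\omega$ with divisor $s_1-s_2$, and such forms span $H^1_c(S,\R)$. So the image of $\varphi_W$ lies in $\ker E$. It is spanned by vectors of $L_k^*$, hence lies in $D_k$. If $S$ is compact, $H^1(S,\R)$ is also spanned by the forms with $\dv\omega=0$. For these the chain in (a) is closed, so $\varphi_W(\omega)\in L_k$. The image then lies in $A_k$.
\end{proof}

For $k=1$ the next lemma is a form of the computation in \cite{ACM}.

\begin{lemma}\label{lem:nu}
$\AJ(W_k-W_k^-)=\pm\nu_k$.
\end{lemma}
\begin{proof}
Consider the chain of triangles
$$\rho=\sum_e\bigl([0,x_e,y_e+\gamma_e]-[0,\gamma_e,y_e+\gamma_e]\bigr)\otimes\beta_e.$$
Its volume is $\nu/2$. In its boundary the segments $[0,x_e]$ and $[0,y_e]$ cancel by balancing, so $\partial\rho=[W_1]-\sum[0,\gamma_e]\otimes\beta_e$. The last sum is invariant under $[-1]$, and $[-1]$ acts on $U_1$ by $-1$. Therefore $\rho-[-1]\rho$ has boundary $[W_1]-[W_1^-]$ and volume $\nu$.

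Chains with framings in $\Lambda\Gamma_2$ form a graded commutative algebra under the Pontryagin product, and volume is multiplicative. A 1-chain $\zeta$ with framings in $\Gamma_2$ is a sum of commuting terms of square zero. So $\zeta^{[k]}=\zeta^k/k!$ is integral, and $[W_k]=\pm[W_1]^{[k]}$.

Write $\rho-[-1]\rho=\sum\rho_i$, where each $\rho_i$ is a single framed cell. Put $\zeta_0=[W_1^-]$ and $\zeta_i=\zeta_{i-1}+\partial\rho_i$. All cells of $\partial\rho_i$ have the same framing, so $(\partial\rho_i)^2=0$. Hence
$$\zeta_i^{[k]}-\zeta_{i-1}^{[k]}=\partial\bigl(\rho_i\,\zeta_{i-1}^{[k-1]}\bigr).$$
Every $\zeta_i$ has volume $\theta$. Summing over $i$ proves the lemma.
\end{proof}

\subsection{Algebraic cycles and affine framings}
Let $Y$ be a tropical torus, or the product of one with $\R$, and let $n=\dim Y$. Let $\cA$ be the local system of affine functions with integral slopes. It is an extension of $\Gamma_2^*$ by $\R$. \emph{Its exterior and symmetric powers are taken over $\Z$.}

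A generator of $\Lambda^n\Gamma_2^*$ identifies $\Lambda^j\Gamma_2$ with $\Lambda^{n-j}\Gamma_2^*$. At a point $x$ we lift each slope to the affine function which vanishes at $x$. This turns $\beta\in\Lambda^j\Gamma_2$ into an element $\langle x,\beta\rangle\in\Lambda^{n-j}\cA_x$.

Let $Z$ be an algebraic $k$-cycle and put $p=n-k\ge1$. The element $\langle x,\beta_\sigma\rangle$ does not depend on $x\in\sigma$, since it is the weight of $\sigma$ times the wedge of its equations. By balancing we obtain a class
$$\cl Z=\sum\sigma\otimes\langle x,\beta_\sigma\rangle\ \in\ M_k(Y):=H_k^{BM}(Y,\Lambda^p\cA).$$

\begin{proposition}\label{prop:cl}
The map $\cl$ is surjective. If $Y$ is compact and $\cl Z=0$, then $Z\sim0$.
\end{proposition}

The proof uses piecewise polynomials (cf. \cite{Fra}). For a rational polytope $\sigma$ let $\cA(\sigma)$ be its group of affine functions with integral slopes. A section of the sheaf $\cP^j$ is given locally by a rational subdivision and by elements of $\Sym^j\cA(\sigma)$, one for each cell, which are compatible with restriction to faces. Sections are identified under refinement. Thus $\cP^1$ is the sheaf of PL functions.

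We need two facts from toric geometry. First, the ring of integral piecewise polynomials on a unimodular simplicial cone complex is its Stanley--Reisner ring, so it is generated by the piecewise linear functions dual to the rays. Second, for a projective unimodular fan this ring is free over the ring of global polynomials, and its quotient by the linear functions is the Chow ring \cite{Bri,Pay}. The Chow ring is the group of balanced weights on the fan \cite{FS}, and $f_1\cdots f_p$ corresponds to $\dv f_1\cdots\dv f_p$ (cf. \cite{Rau,Fra}).

\begin{lemma}\label{lem:pp}
Let $K$ be a finite union of rational polytopes in a compact torus $Y$. Every piecewise polynomial $P$ of degree $j\ge1$ on $K$ is a sum of products of $j$ PL functions defined on $Y$.
\end{lemma}
\begin{proof}
Cover $K$ by finitely many rational polytopes on which $P$ is polynomial. Their inequalities, the formulas for $P$, and the coordinates of a basis of $\Gamma_1$ involve finitely many real constants. Let $t=(t_1,\dots,t_r)$ be a $\Z$-basis of the group these constants generate.

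Now regard the $t_i$ as new coordinates, varying in a small rational cone around $t$. The torus becomes a conical space glued by integral linear maps, and our polytopes become rational cones in it. The point $t$ lies in no rational hyperplane. So a rational cone which meets the fiber over $t$ does so in its relative interior, and a rational linear form which vanishes on this intersection vanishes on the cone. The formulas for $P$ therefore remain compatible, once the cone around $t$ is small enough to create no new intersections.

Choose a unimodular triangulation of the conical space in which our cones are subcomplexes \cite{KKMS}. By the first fact $P$ is a polynomial in the functions dual to the rays. Restrict this identity to the fiber over $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cl}]
Let $\cZ^p$ be the sheaf of algebraic cycles of codimension $p$. The stalk of $\bigoplus\cP^j$ at $x$ is the tensor product of $\Sym\R$ with the direct limit of the rings of piecewise polynomials on projective unimodular fans at $x$. By the two facts it is generated in degree one and flat over $\Sym\cA_x$, and its quotient by the ideal $(\cA_x)$ is $\bigoplus\cZ^j_x$. So the Koszul complex
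\begin{equation}\label{eq:koszul}
0\to\Lambda^p\cA\to\Lambda^{p-1}\cA\otimes\cP^1\to\dots\to\cP^p\to\cZ^p\to0
\end{equation}
is exact, where the last map is $f_1\cdots f_p\mapsto\dv f_1\cdots\dv f_p$.

By Lemma \ref{lem:pp} the sheaves $\cP^j$ with $j\ge1$ are soft on compact tori. Softness is local and passes to filtered direct limits. So it holds on every $Y$, and it survives the tensor product with a torsion-free local system. Hence \eqref{eq:koszul} gives an isomorphism
$$\cZ^p(Y)/\operatorname{im}\cP^p(Y)\cong H^p(Y,\Lambda^p\cA)=M_k(Y).$$

We check that it is $\pm\cl$. The image of $Z$ comes from cohomology with support in $|Z|$. This is the top Borel--Moore homology of $|Z|$, so it is enough to compute near a general point of $|Z|$. There $Z$ is a multiple of $\{l_1=\dots=l_p=0\}$, where the slopes of the $l_i$ are part of a basis. The Mayer--Vietoris complex
$$\Z\to\Z_{\{l_i\ge0\}}\oplus\Z_{\{l_i\le0\}}$$
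resolves $\Z_{\{l_i=0\}}$ and defines the Thom class of the hyperplane. It maps to $\cA\to\cP^1$ by sending the three generators to $l_i$, $\max(l_i,0)$ and $\min(l_i,0)$. The tensor product of these $p$ complexes maps to \eqref{eq:koszul}. So the image of the plane is its Thom class times $l_1\wedge\dots\wedge l_p$, up to a universal sign, as required.

Finally, for compact $Y$ the image of $\cP^p(Y)$ is algebraically trivial by Lemmas \ref{lem:pp} and \ref{lem:basic}(a).
\end{proof}

\begin{lemma}\label{lem:divisible}
On a torus $X$ the groups $\cl\{Z\sim0\}$ and $\cl\{Z\approx0\}$ are divisible.
\end{lemma}
\begin{proof}
Let $W\subset X\times S$ be a $(k+1)$-cycle and $f$ a compactly supported PL function on $S$. We claim that $\cl\pi_*(\dv f\cdot W)=0$. Consider $\Phi=(\pi,f):X\times S\to X\times\R$. For a cell $\tau$ of $W$ the element $\langle\Phi(y),\Phi_*\beta_\tau\rangle$ does not depend on $y\in\tau$. Restricting affine functions to $X\times0$ turns it into a framing of $\pi(\tau)$ in $\Lambda^p\cA$. This framing is zero if $f$ vanishes on $\tau$, so we get a finite chain.

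At a $k$-cell with primitive framing $\beta$, the adjacent $\Phi_*\beta_\tau$ add up to $w\,\partial_t\wedge\pi_*\beta$. Here $w$ is the weight in $\dv f\cdot W$ and $t$ is the coordinate on $\R$. So our chain bounds $\pm\cl\pi_*(\dv f\cdot W)$, which proves the claim.

Both groups are generated using pairs $s_1,s_2$ which are the ends of a segment in one edge. Let $s_3$ lie $1/m$ of the way from $s_2$ to $s_1$. Then $(s_1-s_2)-m(s_3-s_2)$ is the divisor of a function supported on the segment. By the claim each generator is divisible by $m$ within its group.
\end{proof}

\subsection{Eigenvalues and torsion}
Let $X$ be a torus of dimension $n$. Filter $\Lambda^{n-j}\cA$ by the subsystems $\cG^s$ generated by products with at least $s$ constant factors. The quotients
$$\gr^s=\Lambda^s\R\otimes\Lambda^{j+s}\Gamma_2$$
are constant systems. For $s\ge1$ the $\cG^s$ are systems of $\Q$-vector spaces.

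For an integer $m\ne0$ consider the map $\cA_x\to\cA_{mx}$ which preserves slopes and multiplies constants by $m$. Its exterior power, multiplied by $m^j$, sends $\langle x,\beta\rangle$ to $\langle mx,m^j\beta\rangle$. This defines commuting operators $[m]$ on homology which are compatible with $\cl$, and
\begin{equation}\label{eq:weights}
[m]=m^{i+j+s}\quad\text{on }H_i(X,\gr^s).
\end{equation}
For $j=k$ we denote by $N\subset M_k(X)$ the image of $H_k(X,\cG^2)$.

\begin{lemma}\label{lem:weights}
(a) A class in $H_i(X,\Lambda^j\Gamma_2)$ which is killed by $F$ lifts to $H_i(X,\Lambda^{n-j}\cA)$.

(b) If $[Z]$ bounds an integrally framed chain of volume zero, then $\cl Z\in N$.

(c) The group $N$ is a $\Q$-vector space.
\end{lemma}
\begin{proof}
Expanding the wedge product shows that
$$\langle x,\beta\rangle-\langle y,\beta\rangle=\pm(x-y)\wedge\beta\quad\text{in }\gr^1=\Lambda^{j+1}V.$$
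Take a chain $\rho=\sum\tau\otimes\beta_\tau$ in a triangulation of $X$. Lift it to $\tilde\rho=\sum\tau\otimes\langle b_\tau,\beta_\tau\rangle$, where $b_\tau$ is the barycenter. By Stokes' formula
$$\sum_{\sigma\subset\partial\tau}\vol\sigma\otimes(b_\sigma-b_\tau)=\pm F(\vol\tau).$$
So $\widetilde{\partial\rho}-\partial\tilde\rho$ has framings in $\cG^1$, and its reduction to $\gr^1$ has volume $\pm F\vol\rho$. If $\partial\rho=[Z]$ and $\vol\rho=0$, it follows that $\cl Z$ vanishes in $H_k(X,\cG^0/\cG^2)$. This is (b).

For closed $\rho$ we see that the connecting map $H_i(\gr^0)\to H_{i-1}(\gr^1)$ is $\pm F$. So the obstruction to lifting in (a) lies in the image of $H_{i-1}(\cG^2)$ in $H_{i-1}(\cG^1)$. The operator $[2]-2^{i+j}$ kills the obstruction. By \eqref{eq:weights} it is invertible on that image. This proves (a).

For (c) let $I\subset I'\subset H_k(\cG^2)$ be the images of $H_{k+1}(\gr^1)$ and $H_{k+1}(\cG^0/\cG^2)$. Then $N=H_k(\cG^2)/I'$, and $I$ is a $\Q$-subspace. The group $I'/I$ is a subquotient of $H_{k+1}(\gr^0)$, so $[2]-2^{2k+1}$ kills it. But this operator is invertible on $H_k(\cG^2)/I$. Hence $I'=I$.
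\end{proof}

\begin{lemma}\label{lem:torsion}
If $\cl Z\in N$ and $mZ\sim0$ for some $m\ge1$, then $Z\sim0$. The same holds for $\approx$.
\end{lemma}
\begin{proof}
Let $T$ be the corresponding group from Lemma \ref{lem:divisible}, and put $\Pi=[2]-2^{2k+1}$. Trivial cycles are homologous to zero, so $T$ comes from $H_k(\cG^1)$. Then $\Pi T\subset N\cap T$ by \eqref{eq:weights}. Being divisible, $\Pi T$ is a $\Q$-subspace of $N$. On $N$ the inverse of $\Pi$ is a polynomial in $\Pi$ with rational coefficients, so it preserves $\Pi T$. From $m\Pi\cl Z\in\Pi T$ we get $\cl Z\in\Pi T\subset T$. Now apply Proposition \ref{prop:cl}.
\end{proof}

\subsection{Families with a prescribed invariant}

\begin{proposition}\label{prop:onto}
Let $X$ be principally polarized and $k<n=\dim X$. Every vector of $A_k$ represents $\AJ(Z)$ for some $Z\sim0$. Every vector of $D_k$ represents $\AJ(Z)$ for some $Z\approx0$.
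\end{proposition}
\begin{proof}
Let $a\in L_k^*\cap\ker E$. By \eqref{eq:flip} the class $a^\top\in H_k(X,\Lambda^{k+1}\Gamma_2)$ is killed by $F$. So it lifts to $H_k(X,\Lambda^{n-k-1}\cA)$. Take the product of the lift with $[\R]$ and wedge the framings with the coordinate $t$. This gives an element of $M_{k+1}(X\times\R)$, which equals $\cl W$ for some $W$ by Proposition \ref{prop:cl}. The homology class of $[W]$ is $\pm a^\top\times[\R]$. By Lemma \ref{lem:family} the difference of the fibers of $W$ over $t$ and $0$ has invariant $\pm ta$. Such vectors generate $D_k$.

Now assume $A_k\ne0$. Let $B=A_k/(A_k\cap L_k)$, with integral vectors $A_k\cap L_k^*$. The scalar product polarizes $B$. Choose an orthonormal basis $a_i$ of $A_k$, and write $\bar a_i$ for $a_i$ regarded as a tangent vector of $B$. In the exterior algebra of $X\times B$ put
$$h=\sum_i\bigl((Fa_i)\,\bar a_i'-a_i\,\bar a_i''\bigr).$$
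Then $Fh=0$ because $F^2a_i=0$. The two lattices in $A_k$ pair integrally, so the symmetric tensor $\sum a_i\otimes a_i$ lies in $(A_k\cap L_k)\otimes(A_k\cap L_k^*)\otimes\Q$. Together with \eqref{eq:flip} this shows that $h$ is a rational homology class. By Lemma \ref{lem:weights}(a) and Proposition \ref{prop:cl}, a positive multiple $mh$ is the class of an algebraic $(k+1)$-cycle $W$.

For $b\in A_k$ let $\omega=d(\vartheta(y+b)-\vartheta(y))$, where $\vartheta$ is the theta function of $B$. This form is periodic and has cohomology class $Q(b,\cdot)$. Only the first term of $h$ contributes to $\varphi_W$, so $\varphi_W(\omega)=\pm mb$. Therefore
$$Z=\pi_*(\dv\omega\cdot W)=\pi_*\bigl(\dv\vartheta\cdot((W+b)-W)\bigr)$$
has invariant $\pm mb$. Also $Z\sim0$ by Lemma \ref{lem:basic}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
One more step is needed, which is special to Jacobians. It adapts a classical relation between tautological cycles (cf. \cite{Pol}).

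\begin{lemma}\label{lem:pol}
Suppose that a positive multiple of $W_1-W_1^-$ is equivalent, for $\sim$ or for $\approx$, to a cycle whose class lies in $N$. Then every $W_k-W_k^-$ has finite order for that relation.
\end{lemma}
\begin{proof}
We work modulo the relation and with rational coefficients. By \eqref{eq:weights} and Proposition \ref{prop:cl} there is a finite decomposition $W_1=\sum_{s\ge0}C_s$ with $[m]C_s=m^{s+2}C_s$. Only eigenvalues with $s\ge2$ occur in $N$, so the hypothesis gives $C_1=0$.

For $x$ in the universal cover of $C$, let $c_x$ be the path from the base vertex to $x$, regarded as a piecewise constant 1-form on $C$. Let $\kappa(x,y)$ be the $L^2$ product of $c_x$ and $c_y$. This is a PL function, and $\kappa(x,y)-Q(\mu x,\mu y)$ descends to $C\times C$. So does $\dv\kappa$.

Away from the diagonal $\Delta$ of $C\times C$ the function $\kappa$ is locally a function of $x$ plus a function of $y$. Near a general point of $\Delta$ it differs from such a sum by $\min(x,y)$. So $\dv\kappa+\Delta$ consists of horizontal and vertical segments. By balancing it is a combination of fibers of the two projections.

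For positive integers $m,n$ the PL function
$$\vartheta(m\mu x+n\mu y)-m^2\vartheta(\mu x)-n^2\vartheta(\mu y)-mn\,\kappa(x,y)$$
descends to $C\times C$. Push its divisor forward by $(x,y)\mapsto m\mu x+n\mu y$. Lemma \ref{lem:basic} gives
$$\Theta\cdot([m]W_1*[n]W_1)=-mn\,[m+n]W_1+q_1[m]W_1+q_2[n]W_1,$$
where $q_1,q_2$ are quadratic forms in $m,n$. For $s\ge1$ the coefficient of $m^3n^{s+2}$ in this identity is
$$\Theta\cdot(C_1*C_s)=-\binom{s+3}{2}C_{s+1}.$$
Hence $C_s=0$ for all $s\ge1$, and $W_1=C_0=W_1^-$. Taking Pontryagin powers gives $W_k=W_k^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat $\sim$. For $\approx$ replace $A_k$ by $D_k$ throughout. Necessity follows from Lemmas \ref{lem:family} and \ref{lem:nu}.

Multiplication by $\theta^{[r]}$ commutes with $E$ and maps $L_k$ to $L_{k+r}$ and $L_k^*$ to $L_{k+r}^*$. So it maps $A_k$ to $A_{k+r}$. In particular the order of $\nu_k$ modulo $L_k+A_k$ divides that of $\nu_1$. Since $\theta$ is a nondegenerate bivector, $\theta^{g-3}$ is an isomorphism from degree $3$ to degree $2g-3$. It therefore identifies $A_1$ with $A_{g-2}$ and $L_1\otimes\Q$ with $L_{g-2}\otimes\Q$. So if $\nu_k$ has finite order, then so has $\nu_{g-2}$, and then so has $\nu_1$.

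Now suppose $m\nu_k\in L_k+A_k$. Then $\nu_1$ has finite order. By Proposition \ref{prop:onto} and Lemma \ref{lem:weights}(b) the hypothesis of Lemma \ref{lem:pol} holds, so $W_k-W_k^-$ has finite order. The same two results give a cycle $Z\sim m(W_k-W_k^-)$ with $\cl Z\in N$. It has finite order, so $Z\sim0$ by Lemma \ref{lem:torsion}.
\end{proof}

\section{Integer lengths, linear relations and $K_4$}

\subsection{Integer lengths}
Suppose that all $\ell_e$ are integers. By rescaling this covers all curves with commensurable lengths. Then $\Gamma_1\subset\Gamma_2$, and $\Gamma_2/\Gamma_1=\bigoplus\Z/n_i$ with $n_1\mid\dots\mid n_g$.

For any lengths we have $\gamma_e\wedge\beta_e=(x_e-y_e)\wedge\beta_e$. Substituting this in \eqref{eq:nu} gives $E\nu=u'$, where
\begin{equation}\label{eq:u}
u=-\sum_e x_e\wedge y_e\wedge\beta_e\in\Lambda^3V.
\end{equation}
Up to normalization $u$ represents the Ceresa period of \cite{Rit}.

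\begin{theorem}\label{thm:integer}
Let $C$ have integer lengths and $g\ge3$. For every $1\le k\le g-2$, and for both relations, the order of $W_k-W_k^-$ equals the order of $u$ in the finite group
$$\Lambda^3\Gamma_2/(\Lambda^2\Gamma_1\wedge\Gamma_2)\cong\bigoplus_{i<j<l}\Z/n_in_j.$$
On every graph of genus $g\ge3$ the lengths for which $W_k\sim W_k^-$ for all these $k$ are dense.
\end{theorem}
\begin{proof}
Here $L_k$ and $L_k^*$ are commensurable and $E$ is rational. So $A_k=D_k=U_k\cap\ker E$. Put $r=k-1$. By Theorem \ref{thm:main} it is enough to show, for $z\in\Lambda^3V$, that
$$\theta^{[r]}z'\in EL_k\iff z\in\Lambda^2\Gamma_1\wedge\Gamma_2.$$
The right side means $z'\in EL_1$, so it implies the left side.

For the converse choose a basis $v_i$ of $\Gamma_2$ such that the $a_i=n_iv_i$ form a basis of $\Gamma_1$. We must show that $n_in_j$ divides the coordinate $z_{ijl}$ for $i<j<l$. Choose $r$ indices different from $i,j,l$. Let $I$ consist of those below $j$ and $I'$ of those above, and put $s=|I|$.

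Let $\theta^{[r]}z'=E\eta$ with $\eta\in L_k$. Contraction of $V''$ with $Q(a_h,\cdot)$ commutes with $E$, preserves $\Lambda(\Gamma_1'\oplus\Gamma_2'')$ and sends $\theta$ to $-a_h'$. Applying it for all $h\in I$, we get
$$y:=\theta^{[r-s]}(a_I\wedge z)'=E\eta_1,\qquad\eta_1\in\Lambda^{r+2}\Gamma_1\otimes\Lambda^{r+1-s}\Gamma_2.$$
The vector $y$ is a highest vector of weight $s+3$. So $\eta_1-Fy/(s+3)$ is killed by $E$. It has weight $s+1$, hence it is killed by $F^{s+2}$. Therefore
$$\theta^{[r-s]}(a_I\wedge z)''=\frac{F^{s+3}y}{(s+3)!}=\frac{F^{s+2}\eta_1}{(s+2)!}.$$
The right side lies in $\Lambda^{r-s}\Gamma_1\otimes(\Lambda^{s+2}\Gamma_1\wedge\Lambda^{r+1-s}\Gamma_2)$. Expanding in the basis of $\Gamma_1$ dual to the $v_i$, we find
$$v_{I'}\wedge a_I\wedge z\in\Lambda^{s+2}\Gamma_1\wedge\Lambda^{r+1-s}\Gamma_2.$$
Consider the coordinate indexed by $I\cup I'\cup\{i,j,l\}$. On the left it is $\pm z_{ijl}\prod_{h\in I}n_h$. On the right it is divisible by the product of the $n_h$ over the $s+2$ smallest indices, which are $I\cup\{i,j\}$. This proves the first assertion.

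For density, fix positive lengths $\ell$ and $\varepsilon>0$. It is enough to find, for large $T$, integer lengths within $\varepsilon T$ of $T\ell$ with $n_{g-1}=1$. This condition says that the matrix of $Q$ in the basis $\gamma_e$ has corank at most one modulo every prime. Round the lengths on the tree arbitrarily. The length $t_i$ of the $i$-th remaining edge enters the matrix only as a summand of the $i$-th diagonal entry. We choose the $t_i$ in turn so that each leading block $Q_i$ has corank at most one modulo every prime. For $i=1$ there is no condition.

Suppose $Q_i$ is chosen. A prime not dividing $\det Q_i$ imposes no condition on $t_{i+1}$. Modulo any other prime, $Q_i$ has a nonzero minor of size $i-1$. Bordering it by the new row and column gives a nonzero minor of size $i$ unless $t_{i+1}$ lies in one residue class. Let $w$ be the number of these primes. By inclusion and exclusion an interval of length $\varepsilon T$ contains at least $2^{-w}\varepsilon T-2^w$ admissible integers. Since $0<\det Q_i=O(T^g)$, the divisor bound gives $2^w=T^{o(1)}$. So the count is positive.
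\end{proof}

For $K_4$ we use the notation of \cite{Zha}. The tree is a star with lengths $d,e,f$, and the opposite edges have lengths $a,b,c$ and slopes $\beta_1,\beta_2,\beta_3$. With these three edges oriented cyclically, the outer vertices lie at $d(\beta_3-\beta_2)$, $e(\beta_1-\beta_3)$ and $f(\beta_2-\beta_1)$. Then
$$Q=\begin{pmatrix}a+e+f&-f&-e\\-f&b+d+f&-d\\-e&-d&c+d+e\end{pmatrix},$$
and $u=-(de+df+ef)$ in units of $\beta_1\wedge\beta_2\wedge\beta_3$. The group $\Lambda^2\Gamma_1\wedge\Gamma_2$ is generated by the $2\times2$ minors of $Q$. As in \cite{Zha}, their integer combinations include
\begin{equation}\label{eq:periods}
\begin{gathered}
ad-be,\qquad ad-cf,\qquad ad+de+df+ef,\\
(bc+bd+cd)-(ac+ae+ce).
\end{gathered}
\end{equation}
So for integer lengths the order of $W_1-W_1^-$ is $n/\gcd(n,ad)$, where $n$ is the greatest common divisor of the minors.

\begin{remark}
For $(a,\dots,f)=(1,\dots,6)$ two of the minors are $119$ and $128$, so $W_1\sim W_1^-$. For $n\ge2$ the lengths $a=n-1$, $d=2n-1$, $b=c=e=f=1$ give order $n$. Thus every finite order occurs on $K_4$.
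\end{remark}

\subsection{Lengths with few relations}

\begin{theorem}\label{thm:few}
Let $C$ be a tropical curve of genus $g$ whose graph has a $K_4$ minor. Let $r$ be the number of independent $\Q$-linear relations among its edge lengths, and let $1\le k\le g-2$.
\begin{enumerate}
\item[(a)] If $r\le1$, then $W_k-W_k^-$ has infinite order modulo $\approx$, and hence modulo algebraic equivalence.
\item[(b)] If the graph is $K_4$ and $r\le2$, then $W_1-W_1^-$ has infinite order modulo algebraic equivalence.
\item[(c)] In every genus $g\ge3$ there is such a curve with $r=2$ and $W_k\approx W_k^-$ for all $k$. There is also one with $r=3$ and $W_k\sim W_k^-$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds are thus sharp for $\approx$ in every genus and for $\sim$ in genus 3, and the two relations differ. We do not know whether (b) holds for all graphs with a $K_4$ minor.
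\end{remark}

For the proof we let the lengths vary. Regard $V'$ as $\Gamma_1\otimes\R$ and $V''$ as $\Gamma_2\otimes\R$, with these rational structures. For any vector $t=(t_e)$ of real or complex lengths put $Q(t)\gamma=\sum\gamma(e)t_e\beta_e$. Let $F_t$ be the derivation $\gamma'\mapsto(Q(t)\gamma)''$, so that $F=F_\ell$. The positions $x_e(t),y_e(t)$ are linear in $t$, and \eqref{eq:u} defines a quadratic map $u(t)$. Put
$$\xi(t)=-\sum_e\gamma_e'\,\bigl(x_e(t)+y_e(t)\bigr)''\beta_e''.$$
Given $m\ge1$ and $\eta\in L_1$, define
$$\delta(t)=m\xi(t)-F_t\eta,\qquad q(t)=m\,u(t)-\tfrac12F_t^2\eta.$$
The last term is an integer combination of \emph{periods} $Q(t)\gamma_1\wedge Q(t)\gamma_2\wedge\beta$. Let $q(s,t)=q(s+t)-q(s)-q(t)$. Finally let $R$ be the smallest rational subspace containing $\ell$. It has codimension $r$.

\begin{lemma}\label{lem:quadric}
We have $\delta(\ell)=F(m\nu-\eta)$ and $F_s\delta(t)=q(s,t)$. Moreover $m\nu-\eta\in D_1$ if and only if $q$ vanishes on $R$.
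\end{lemma}
\begin{proof}
We use $Q(s)\gamma_e\wedge\beta_e=(x_e(s)-y_e(s))\wedge\beta_e$. It gives
\begin{align*}
F\nu&=\xi(\ell)+\sum(x_e'x_e''-y_e'y_e'')\beta_e'',\\
F_s\xi(t)&=u(s,t)-\sum\bigl(x_e(s)\wedge x_e(t)-y_e(s)\wedge y_e(t)\bigr)\wedge\beta_e.
\end{align*}
Both sums vanish vertex by vertex, by balancing. This proves the two formulas.

The map $F:U^{2,1}\to U^{1,2}$ is an isomorphism. By \eqref{eq:flip} it takes $D_1$ to the largest rational subspace of $\ker F$. The smallest rational subspace containing $\delta(\ell)$ is $\delta(R)$. So $m\nu-\eta\in D_1$ means $F_\ell\,\delta(R)=0$. The equation $F_s\,\delta(R)=0$ defines a rational subspace of vectors $s$. It therefore holds for $s=\ell$ exactly when it holds on $R$.
\end{proof}

\subsection{Plane frameworks}
We now look for lengths at which the periods vanish in some coordinate while $u$ does not. The model is the evaluation of the infinitesimal invariant by Collino and Pirola \cite{CP}.

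A \emph{framework} on a graph consists of complex lengths $t_e$, a map $P$ from the vertices to $\CC^2$, and a 1-cycle $\phi$ with coefficients in $\CC^2$. We require
$$P(e^+)-P(e^-)=t_e\phi(e)$$
for every edge $e$ with head $e^+$ and tail $e^-$. The framework is \emph{nondegenerate} if the area $\frac12\sum\gamma(e)\det(P(e^-),P(e^+))$ of some cycle $\gamma$ is nonzero.

\begin{lemma}\label{lem:area}
If $t$ belongs to a nondegenerate framework, then $q(t)\ne0$.
\end{lemma}
\begin{proof}
The two components $\phi_1,\phi_2$ of $\phi$ and the cycle $\gamma$ are linear forms on $\Gamma_2\otimes\CC$. Since $t\phi$ is a coboundary, $\phi_1$ and $\phi_2$ vanish on the image of $Q(t)$. So $\Psi=\phi_1\wedge\phi_2\wedge\gamma$ kills all periods.

Translate $P$ so that it vanishes at the base vertex. Then $\phi$ maps $x_e(t)$ and $y_e(t)$ to $P(e^-)$ and $P(e^+)$. In $x_e\wedge y_e\wedge\beta_e$ we may replace $y_e$ by $y_e-x_e-t_e\beta_e$, which $\phi$ kills. Hence
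$$\Psi(u(t))=\sum_e\bigl(\gamma(y_e)-\gamma(x_e)-t_e\gamma(e)\bigr)\det(P(e^-),\phi(e)).$$
The determinant is unchanged if $e^-$ is replaced by $e^+$, so these determinants form a 1-cycle. The coboundary $\gamma(y_e)-\gamma(x_e)$ therefore contributes zero. The remaining sum is $-2$ times the area of $\gamma$.
\end{proof}

\begin{lemma}\label{lem:framework}
Let $G$ be a connected graph with a $K_4$ minor. Let $\lambda=\sum\lambda_et_e$ be a real linear form with $\lambda_{e_1}>0>\lambda_{e_2}$ for some edges $e_1,e_2$. Then $G$ has a nondegenerate framework with $\lambda(t)=0$.
\end{lemma}
\begin{proof}
First let $G$ have four vertices and no loops. Choose nonzero complex numbers $w_1,\dots,w_4$ with sum zero. Choose points $P_i$ which affinely span $\CC^2$ and satisfy $\sum w_iP_i=0$. No three of them are collinear. Take numbers $c_e>0$ whose sum over the edges joining any given pair of vertices is $1$. For an edge $e$ from $i$ to $j$ put
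$$\phi(e)=c_ew_iw_j(P_j-P_i),\qquad t_e=1/(c_ew_iw_j).$$
This is a nondegenerate framework. With $\{i,j,k,l\}=\{1,2,3,4\}$ we have
$$w_1w_2w_3w_4\,\lambda(t)=\sum_{i<j}\kappa_{ij}w_kw_l,\qquad\kappa_{ij}=\sum_{e\text{ joins }i,j}\lambda_e/c_e.$$
The six products $w_kw_l$ form a basis of the quadratic forms on $\sum w_i=0$. A form all of whose zeros satisfy $w_1w_2w_3w_4=0$ is a nonzero multiple of some $w_kw_l$ or of some $w_k^2=-\sum_{l\ne k}w_kw_l$. So it is enough to make the $\kappa_{ij}$ take both signs or all vanish.

If $e_1$ and $e_2$ are not parallel, we get both signs by making $c_{e_1}$ and $c_{e_2}$ small whenever these edges have parallel ones. If they are parallel, their $\kappa_{ij}$ takes every real value. We choose it opposite in sign to another nonzero coefficient, or zero if there is none.

In general, a nondegenerate framework on a contraction of $G$ lifts to $G$, with $t_e=0$ on the contracted edges. In particular every connected graph with a $K_4$ minor has one. We may also assume that contracting any edge other than $e_1,e_2$ destroys all $K_4$ minors.

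Suppose that some $e_i$ is a loop or has a 1-valent end. Then we can take $\phi(e_i)=0$ and choose $t_{e_i}$ freely. Suppose next that $e_1$ and $e_2$ meet at a 2-valent vertex. Sliding it along its line changes $(t_{e_1},t_{e_2})$ by $(s,-s)$ and preserves all areas. In both cases we can reach $\lambda=0$.

Otherwise $G$ has no loops, and every vertex meets an edge other than $e_1,e_2$. We claim that $G$ has four vertices. By \cite{AES}, a 3-connected simple graph with $n\ge5$ vertices has at least $n/2$ edges whose contraction is 3-connected, and hence has a $K_4$ minor. So if $G$ has five or more vertices, it is separated by a set of at most two vertices. Fix a subdivision of $K_4$ in $G$. Some component of the complement of the separating set contains no branch vertex. The subdivision meets this component in at most one path between the separating vertices. Contracting any edge at a vertex of this component therefore preserves a $K_4$ minor, a contradiction.
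\end{proof}

\subsection{Proof of Theorem \ref{thm:few}}

\begin{proof}[Proof of (a)]
Suppose the order is finite. By Theorem \ref{thm:main} and Lemma \ref{lem:quadric} some $q$ vanishes on $R$. The space $R$ has codimension at most one and contains the positive vector $\ell$. So it contains a hyperplane $\lambda=0$, where $\lambda$ has coefficients of both signs. Then $q$ vanishes on the complex hyperplane too. This contradicts Lemmas \ref{lem:area} and \ref{lem:framework}.
\end{proof}

\begin{proof}[Proof of (b)]
For $K_4$ the matrices $Q(t)$ are all the symmetric $3\times3$ matrices. If $Q(t)=(v_iv_j)$ has rank one and $v_4=-v_1-v_2-v_3$, the six lengths are $-v_iv_j$ with $1\le i<j\le4$. The periods vanish there, and
\begin{equation}\label{eq:quartic}
q(t)=m\,v_1v_2v_3v_4.
\end{equation}

Suppose $m\nu-\eta\in A_1$ and $\dim R\ge4$. Identify $t$ with the self-adjoint operator $T$ on $V$ for which $F_tv'=(Tv)''$. Thus $\ell$ is the identity. Let $\cJ$ be the set of $T$ such that $F_T$ preserves $A_1\oplus FA_1$. Both summands are rational, so $\cJ$ is a rational subspace. It contains $\ell$, hence $R$. The operator $E$ also preserves $A_1\oplus FA_1$, and $[F_T,[E,F_T]]=2F_{T^2}$. So $\cJ$ is closed under squares, that is, it is a Jordan algebra. Since $\delta(R)\subset FA_1$, Lemma \ref{lem:quadric} gives $q(\cJ,R)=0$.

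We determine the possible $\cJ$. A nonscalar self-adjoint operator in dimension 3 has a simple eigenvalue, so $\cJ$ contains a projector $\Pi$ of rank one. Being stable under $T\mapsto\Pi T+T\Pi$, it splits into blocks. Its off-diagonal blocks form a subspace $O$ of the plane $\ker\Pi$. If $O$ is the whole plane, taking squares shows that $\cJ$ contains all self-adjoint operators. Otherwise $\cJ$ preserves the proper subspace $\operatorname{im}\Pi\oplus O$. Since $\dim R\ge4$, in that case $\cJ=R$ consists of all self-adjoint operators which preserve some line and its orthogonal plane.

In the first case $R$ lies in the kernel of $q$. So $q$ is a product of two complex linear forms which vanish on $R$. By \eqref{eq:quartic} each of them is proportional to one of the six lengths.

In the second case $R$ is spanned by the rank one matrices with $v$ in the plane or on the line, and $q$ vanishes on them. By \eqref{eq:quartic} the plane is $v_i=0$ and the line lies in $v_j=0$ for some $j\ne i$. So the length $-v_iv_j$ vanishes on $R$. Both cases contradict the positivity of $\ell$.
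\end{proof}

\begin{proof}[Proof of (c)]
We first work on $K_4$ with $m=1$. By \eqref{eq:periods} we can choose $\eta$ so that $q=2ad-be$. This form vanishes on the space $b=2a$, $e=d$. For independent $a,c,d,f$ we have $r=2$, and $\nu-\eta\in D_1$ by Lemma \ref{lem:quadric}.

For the second example take
$$p_1=(0,4,-3),\qquad p_2=(-4,0,5),\qquad p_3=(6,-5,0)$$
in $\Gamma_2$. They form a basis of $V$. Let $Q=\sum s_i\,p_i\otimes p_i$, that is,
$$(a,\dots,f)=(6s_3-4s_2,\ 4s_1-5s_3,\ 5s_2-3s_1,\ 12s_1,\ 20s_2,\ 30s_3).$$
For $\Q$-independent $(s_1,s_2,s_3)$ near $(3,2,2)$ these lengths are positive and $r=3$. By \eqref{eq:periods} we can choose $\eta$ so that
$$q=cf+2(ad-be)+2(bc+bd+cd)-2(ac+ae+ce).$$
Substitution shows that $q$ vanishes identically in the $s_i$.

The basis of $\Gamma_1\otimes\Q$ dual to the $p_i$ consists of the vectors $s_ip_i$. So each line $\R p_i$ is rational for both lattices, and $A_1$ contains the six vectors $p_i'p_j'p_j''$ with $i\ne j$. Hence $FA_1$ contains the vectors $p_j'p_i''p_j''$. By Lemma \ref{lem:quadric} the element $\delta(\ell)$ is killed by each of the three derivations which send one $p_j'$ to $p_j''$ and kill the other generators. Their common kernel in $U^{1,2}$ is spanned by the vectors $p_j'p_i''p_j''$. Therefore $\nu-\eta\in A_1$.

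Finally attach $g-3$ loops of independent lengths at the base vertex. This changes neither $r$ nor $\nu$, and it only enlarges $L_1$, $A_1$ and $D_1$. Theorem \ref{thm:main} gives the equivalences for all $k$.
\end{proof}

\end{document}
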